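\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Imp}{\operatorname{Im}}
\newcommand{\Rep}{\operatorname{Re}}
\newcommand{\Cone}{\mathscr{C}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title{A short proof of the dynamical Thouless formula}
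\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dynamical Thouless formula of Bezerra, Cai, Duarte, Freijo and Klein
expresses the maximal Lyapunov exponent of a winding affine family $A+tB$ of
$2\times 2$ cocycles through the logarithmic potential of its fibered rotation
number. We give a short proof, based on Kingman's theorem and the Poisson
integral formula. It uses a polynomial whose modulus measures growth, whose
argument measures rotation, and whose zeros lie in the lower half-plane. The
proof also shows that the dominated splitting of $B$, assumed in the original
theorem, can be replaced by the condition $L_1(B)>-\infty$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements}\label{intro}

For a one dimensional ergodic Schr\"odinger operator, the Lyapunov exponent is
the logarithmic potential of the density of states:
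$$ L_1(E)=\int_\R \log\abs{E-E'}\,dN(E'). $$
This identity is due to Thouless~\cite{Th72}, and rigorous proofs were given by
Avron and Simon~\cite{AS83} and by Craig and Simon~\cite{CS83}. Since $N$ is,
up to normalization, the rotation number of the transfer matrices, the identity
can be stated without mentioning an operator.

Bezerra, Cai, Duarte, Freijo and Klein~\cite{BCDFK} showed that it can also be
proved without one. For affine families of cocycles $A_t=A+tB$ that turn every
direction the same way as $t$ increases, and such that $B$ has dominated
splitting, they obtained
$$ L_1(A_t)=L_1(B)+\int_\R \log\abs{t-s}\,d\rho(s),\qquad t\in\C, $$
where $\rho$ is the fibered rotation number. The purpose of this paper is to
give a short, self-contained proof of their theorem, under weaker hypotheses.

\subsection{The main assumptions}

Let $T$ be an ergodic measure preserving map of a probability space $(X,\mu)$.
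We use Kingman's theorem~\cite{Ki68} in the following form
(see~\cite[Chapter 3]{Vi14}). If $f_n\colon X\to[-\infty,\infty)$ are
measurable, $f_1$ is bounded above and $f_{n+m}\le f_n+f_m\circ T^n$, then
$f_n/n$ converges almost everywhere to $\inf_n\frac1n\int f_n\,d\mu$.

For a bounded measurable $M\colon X\to\Mat_2(\C)$, put
$M^n(x):=M(T^{n-1}x)\cdots M(x)$. Its maximal Lyapunov exponent is
\begin{equation}\label{def L}
L_1(M):=\inf_{n\ge1}\frac1n\int_X\log\norm{M^n}\,d\mu
=\lim_{n\to\infty}\frac1n\log\norm{M^n(x)}\quad\text{for a.e. }x,
\end{equation}
which may be $-\infty$. Norms are Euclidean, and $v\wedge w:=\det(v,w)$ for
$v,w\in\R^2$.

\begin{assumption}[Affine form and invertibility]\label{inv}
We have $A_t=A+tB$ for $t\in\C$, where $A,B\colon X\to\Mat_2(\R)$ are bounded
and measurable, and $\det A_s(x)>0$ for all $s\in\R$ and $x\in X$.
\end{assumption}

\begin{assumption}[Winding]\label{wind}
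For all $x\in X$ and $v\in\R^2$,
$$ Q_x(v):=A(x)v\wedge B(x)v\ \ge 0 . $$
\end{assumption}

\begin{assumption}[Finite exponent]\label{fin}
$L_1(B)>-\infty$.
\end{assumption}

Identify $\alpha\in\R/\pi\Z$ with the line in $\Pp^1$ through
$(\cos\alpha,\sin\alpha)$. For real $s$, lift the projective action of $A_s(x)$
to an increasing homeomorphism $\tilde A_s(x)\colon\R\to\R$. We choose the lifts
to be continuous in $s$, with $x\mapsto\tilde A_0(x)(0)$ bounded and measurable,
and we write $\tilde A^n_s(x):=\tilde A_s(T^{n-1}x)\circ\cdots\circ\tilde A_s(x)$.
The \emph{fibered rotation number} is the almost sure limit
\begin{equation}\label{def rho}
\rho(s):=\lim_{n\to\infty}\frac{\tilde A^n_s(x)(\alpha)-\alpha}{\pi n}.
\end{equation}
We check in Section~\ref{winding} that it exists, is non-decreasing in $s$, and
depends on the lifts only through an additive constant. Let $d\rho$ be its
Lebesgue--Stieltjes measure.

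\subsection{Statements}

\begin{theorem}\label{main}
Under Assumptions \ref{inv}--\ref{fin}, $d\rho$ is a probability measure,
$\int_\R\log(1+s^2)\,d\rho(s)<\infty$, and
\begin{equation}\label{thouless}
L_1(A_t)=L_1(B)+\int_\R\log\abs{t-s}\,d\rho(s)\qquad\text{for every }t\in\C .
\end{equation}
\end{theorem}

\begin{remark}\label{rmk compare}
This contains \cite[Theorem 1.1]{BCDFK}. There $X$ is compact, $A$ and $B$ are
continuous, and $\det A_s>0$ for real $s$, so Assumption~\ref{inv} holds.
Positive winding in the sense of that paper gives Assumption~\ref{wind}, because
$A_sv\wedge(\frac{d}{ds}A_s)v=Av\wedge Bv$. A dominated splitting provides a
continuous line field $E_0$ with $B(x)E_0(x)=E_0(Tx)$. By compactness
$\norm{B(x)|_{E_0(x)}}\ge c>0$, so $L_1(B)\ge\log c$ and Assumption~\ref{fin}
holds.

A negatively winding family ($Q_x\le0$ for all $x$) becomes positively winding
after conjugation by $\mathrm{diag}(1,-1)$. This preserves norms and determinants
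and replaces $\rho$ by $-\rho$. So \eqref{thouless} holds in that case as well,
where $d\rho$ has to be read as the positive measure $d(-\rho)$.
\end{remark}

\begin{remark}
In \cite[Remark 1.1]{BCDFK} the question is raised whether the dominated
splitting, and the compactness of the support of $d\rho$, can be dispensed with.
Theorem~\ref{main} shows that they can, and Corollary~\ref{sharp} shows that
Assumption~\ref{fin} is the right replacement.
\end{remark}

The proof in \cite[Sections 2 and 3]{BCDFK} works with the entries of
$A^n_t(x)$, as polynomials in $t$. A homotopy and degree argument shows that, in
a generic basis, they have $n$ real zeros. The growth of their leading
coefficients is found from the Oseledets directions of $B$ and of its adjoint.
A cone field argument shows that $d\rho$ has compact support, and the zeros are
then counted and shown to equidistribute towards $d\rho$. Finally, real $t$ is
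reached through the theory of subharmonic functions.

We use instead the polynomial
$$ p(t)=\xi_1(t)-i\,\xi_2(t),\qquad\text{where } \xi(t)=A^n_t(x)v
\text{ and } v\in\R^2\setminus\{0\}. $$
One algebraic identity shows that $\abs{p(t)}$ is comparable to
$\norm{A^n_t(x)v}$ for $\Imp t\ge0$. So the zeros of $p$ lie in the lower
half-plane, and we never need to count them or to find their distribution. On
the real line, $-\arg p$ is the angle in~\eqref{def rho}, and the Poisson formula
gives a Thouless formula at each scale $n$. Comparing two values of $t$ cancels
the leading coefficient and produces a bounded continuous kernel that vanishes at
infinity, so the limit $n\to\infty$ is immediate. The remaining parameters,
real $t$ and $t=\infty$, are reached by a single semicontinuity argument, and it
is at $t=\infty$ that $L_1(B)$ appears.

Several of the ingredients are classical. Invariance of a half-plane at complex
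parameters, and the view of the Lyapunov exponent and the rotation number as
conjugate harmonic functions, go back to Johnson and Moser~\cite{JM82} and
Kotani~\cite{Ko84}. Avila and Krikorian~\cite{AK15} developed these ideas for
general monotonic families. For bounded Jacobi matrices, Poltoratski and
Remling~\cite{PR08} derive the Thouless formula from Herglotz functions built
from the modulus and phase of solutions. Our $p$ is a Hermite--Biehler
polynomial and $-\arg p$ is its phase function, as in de~Branges'
theory~\cite{dB68}. Replacing a zero by its Poisson kernel is the usual balayage.
Passing from complex to real parameters is the strategy of Craig and
Simon~\cite{CS83}, although we do not need their subharmonicity argument. What we
contribute is the way these ingredients are combined, and the removal of the
domination hypothesis.

For locally constant cocycles over a Bernoulli shift, another route to
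\eqref{thouless}, through the bifurcation currents of Deroin and
Dujardin~\cite{DD12}, is indicated in~\cite{BCDFK}. Direct dynamical approaches
to the regularity of $\rho$, one of the main uses of the formula, are given
in~\cite{GK24,DGK25}. We know of no earlier proof of \eqref{thouless} for general
winding affine families other than the one in~\cite{BCDFK}.

Section~\ref{winding} derives the finite scale formula from the winding property,
and Section~\ref{mainproof} passes to the limit. Section~\ref{applications},
which is not needed for the proof, records two consequences and an example.

\section{The winding property}\label{winding}

In this section only Assumptions \ref{inv} and \ref{wind} are used.

\subsection{An invariant cone}

For $\xi\in\C^2$ put $h(\xi):=\Rep\xi\wedge\Imp\xi$, and let
$$ \Cone:=\{\xi\in\C^2\setminus\{0\}\colon h(\xi)\ge0\}. $$
This cone contains every non-zero real vector. Expanding the square gives
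$\abs{\xi_1-i\xi_2}^2=\norm{\xi}^2+2h(\xi)$. Together with the Cauchy--Schwarz
inequality, this yields
\begin{equation}\label{comparable}
0<\norm{\xi}\le\abs{\xi_1-i\xi_2}\le\sqrt2\,\norm{\xi}
\qquad\text{for }\xi\in\Cone .
\end{equation}

\begin{lemma}\label{cone}
If $\Imp t\ge0$, then $A_t(x)\,\Cone\subset\Cone$ for every $x\in X$.
\end{lemma}

\begin{proof}
We omit $x$. Write $t=s+iy$ and $\xi=a+ib\in\Cone$, with $s,y,a,b$ real. Then
$A_t\xi=(A_sa-yBb)+i(A_sb+yBa)$. Since $A_sv\wedge Bv=Q(v)$, we get
$$ h(A_t\xi)=(\det A_s+y^2\det B)\,h(\xi)+y\,\bigl(Q(a)+Q(b)\bigr). $$
Here $\det A_s>0$, and $\det B=\lim_{r\to+\infty}r^{-2}\det A_r\ge0$. Hence
$h(A_t\xi)\ge0$, with strict inequality if $h(\xi)>0$. It remains to see that
$A_t\xi\ne0$ when $h(\xi)=0$. In that case $\xi$ is a complex multiple of a real
vector $v\neq0$, and $\Rep(A_tv)=A_sv\ne0$.
\end{proof}

\subsection{Fibered rotation number}

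The existence of the limit~\eqref{def rho} is well known (see~\cite{He83}
and~\cite[Appendix A]{GK21}), and we recall the reason. Fix $s\in\R$ and put
$f_n(x):=\tilde A^n_s(x)(0)$. The function $f_1$ is bounded: as $r$ goes from $0$
to $s$, the vector $A_r(x)e_1$ moves along a segment that misses the origin, so
it turns by less than $\pi$. The map $\tilde A^n_s(x)$ is increasing and commutes
with translation by $\pi$, so
$$ \abs{\tilde A^n_s(x)(\alpha)-\alpha-f_n(x)}\le\pi
\qquad\text{for all }\alpha\in\R . $$
It follows that $\abs{f_{n+m}-f_n-f_m\circ T^n}\le\pi$. Thus $f_n+\pi$ is
subadditive and uniformly $O(n)$. By Kingman's theorem, for almost every $x$ and
all $\alpha$ the limit~\eqref{def rho} exists and equals a finite constant.
Another choice of lifts adds $\pi\ell(x)$ to $\tilde A_s(x)$, with
$\ell\colon X\to\Z$ bounded and measurable, and hence adds $\int\ell\,d\mu$
to $\rho$.

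\subsection{The formula at a finite scale}

For $\Imp t>0$ define
$$ k_t(z):=\log\left|\frac{t-z}{i-z}\right| ,\qquad \Imp z\le 0 . $$
This function is continuous on the closed lower half-plane, harmonic inside, and
tends to $0$ at infinity. The Poisson formula for bounded harmonic functions
therefore gives, for $\Imp z<0$,
\begin{equation}\label{poisson}
k_t(z)=\int_\R k_t(s)\,P_z(s)\,ds,\qquad\text{where }
P_z(s):=\frac1\pi\,\frac{\abs{\Imp z}}{\abs{s-z}^2}.
\end{equation}
Each $P_z$ is a probability density on $\R$.

\begin{proposition}\label{finite}
Fix $x\in X$, $n\ge1$ and $v=(\cos\alpha,\sin\alpha)$, and let
$\rho_n(s):=\bigl(\tilde A^n_s(x)(\alpha)-\alpha\bigr)/(\pi n)$.
\begin{enumerate}
\item The function $\rho_n$ is non-decreasing, and $d\rho_n(\R)\le1$.
\item For $\Imp t>0$,
$$ \left|\,\log\frac{\norm{A^n_t(x)v}}{\norm{A^n_i(x)v}}
-n\int_\R k_t\,d\rho_n\right|\le\log\sqrt2 . $$
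\item For $s\in\R$ and $y>0$,
$$ \sqrt2\,\norm{A^n_{s+iy}(x)v}\ge\norm{A^n_s(x)v},\qquad
\sqrt2\,\norm{A^n_{iy}(x)v}\ge y^n\norm{B^n(x)v}. $$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi(t):=A^n_t(x)v$ and $p(t):=\xi_1(t)-i\xi_2(t)$. By Lemma~\ref{cone}
and~\eqref{comparable},
\begin{equation}\label{p and norm}
0<\norm{A^n_t(x)v}\le\abs{p(t)}\le\sqrt2\,\norm{A^n_t(x)v}
\qquad\text{for }\Imp t\ge0 .
\end{equation}
Hence $p(t)=c\prod_{j=1}^d(t-z_j)$ with $c\ne0$, $d\le n$ and all $\Imp z_j<0$.

For real $s$, the number $\overline{p(s)}$ is the vector $A^n_s(x)v$ seen as a
point of $\C$. So $\pi n\rho_n(s)+\alpha$ is a continuous determination of
$-\arg p(s)$ modulo $\pi$, and
$$ n\,\rho_n'(s)=-\frac1\pi\Imp\frac{p'(s)}{p(s)}=\sum_{j=1}^dP_{z_j}(s). $$
This proves (1). By~\eqref{poisson} it also gives
$$ \log\left|\frac{p(t)}{p(i)}\right|=\sum_{j=1}^dk_t(z_j)
=n\int_\R k_t\,d\rho_n , $$
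and (2) follows from~\eqref{p and norm}.

Since $\Imp z_j<0$, we have $\abs{s+iy-z_j}\ge\abs{s-z_j}$ and
$\abs{iy-z_j}\ge y$. The first inequality gives $\abs{p(s+iy)}\ge\abs{p(s)}$. The
second gives $\abs{p(iy)}\ge y^n\norm{B^n(x)v}$, because either $B^n(x)v=0$, or
else $d=n$ and $\abs{c}=\norm{B^n(x)v}$. Now (3) follows from~\eqref{p and norm}.
\end{proof}

Letting $n\to\infty$ in item (1), we see that $\rho$ is non-decreasing and that
$m:=d\rho(\R)\le1$.

\section{Proof of the main theorem}\label{mainproof}

Write $L(t):=L_1(A_t)$. We will apply Proposition~\ref{finite} to $v=e_1$ and
$v=e_2$, and use that $\max(\norm{Me_1},\norm{Me_2})$ lies between
$\norm{M}/\sqrt2$ and $\norm{M}$ for every matrix $M$.

\medskip
\noindent\emph{Step 1: the upper half-plane.} We claim that
\begin{equation}\label{relative}
L(t)=L(i)+\int_\R\log\left|\frac{t-s}{i-s}\right|d\rho(s)
\qquad\text{for }\Imp t>0 .
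\end{equation}
Fix such a $t$. Choose $x$ for which the limit~\eqref{def L} holds for $A_t$ and
$A_i$, and the limit~\eqref{def rho} holds for every rational $s$. Let
$v\in\{e_1,e_2\}$. By monotonicity, $\rho_n\to\rho$ at every continuity point of
$\rho$. On $\R$, the function $k_t$ is a uniform limit of compactly supported
step functions that jump only at such points. All the measures have mass at most
$1$, so $\int k_t\,d\rho_n\to\int k_t\,d\rho$. By Proposition~\ref{finite}(2),
$$ \log\norm{A^n_t(x)v}=\log\norm{A^n_i(x)v}+n\int_\R k_t\,d\rho+o(n). $$
Taking the maximum over the two vectors $v$, dividing by $n$ and letting
$n\to\infty$ proves~\eqref{relative}.

\medskip
\noindent\emph{Step 2: limits along vertical lines.} For $s\in\R$ and $y>0$,
Proposition~\ref{finite}(3) and~\eqref{def L} give
\begin{equation}\label{lower}
L(s+iy)\ge L(s),\qquad L(iy)-\log y\ge L_1(B).
\end{equation}
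On the other hand, the Lyapunov exponent is upper semicontinuous. Indeed, for
bounded cocycles $M,N$ and every $n$, \eqref{def L} and Fatou's lemma give
$$ \limsup_{\varepsilon\to0}L_1(M+\varepsilon N)
\le\frac1n\int_X\log\norm{M^n}\,d\mu , $$
and the infimum over $n$ of the right-hand side is $L_1(M)$. We apply this to
$L(s+iy)=L_1(A_s+iyB)$ and to $L(iy)-\log y=L_1(B-iy^{-1}A)$. Together
with~\eqref{lower}, it yields
\begin{equation}\label{limits}
\lim_{y\downarrow0}L(s+iy)=L(s),\qquad
\lim_{y\uparrow\infty}\bigl(L(iy)-\log y\bigr)=L_1(B).
\end{equation}

\medskip
\noindent\emph{Step 3: conclusion.} By~\eqref{lower} and Assumption~\ref{fin},
$L(i)$ is finite. For $t=iy$ with $y\ge1$, identity~\eqref{relative} reads
\begin{equation}\label{infinity}
L(iy)-\log y=L(i)-(1-m)\log y
-\int_\R\log\frac{\abs{i-s}}{\abs{i-s/y}}\,d\rho(s).
\end{equation}
Both subtracted terms are non-negative, and the integrand increases to
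$\log\abs{i-s}$ as $y\uparrow\infty$. The left-hand side tends to the finite
number $L_1(B)$. Hence $m=1$ and, by monotone convergence, $\log\abs{i-s}$ is
$d\rho$-integrable and
$$ L(i)=L_1(B)+\int_\R\log\abs{i-s}\,d\rho(s). $$
Substituting this in~\eqref{relative} proves~\eqref{thouless} for $\Imp t>0$.

For real $t$, apply this case to $t+iy$ and let $y\downarrow0$. The left-hand
side tends to $L(t)$ by~\eqref{limits}. The integrable functions
$\log\abs{t+iy-s}$ decrease to $\log\abs{t-s}$, so monotone convergence
gives~\eqref{thouless} at $t$. Finally, since $A$ and $B$ are real, both sides
of~\eqref{thouless} are unchanged when $t$ is replaced by $\bar t$. This covers
$\Imp t<0$ and proves Theorem~\ref{main}.\qed

\section{Applications}\label{applications}

In this section $X$ is a compact metric space and $A,B$ are continuous, as
in~\cite{BCDFK}. Under Assumption~\ref{inv} we then have
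\begin{equation}\label{finite L}
L_1(A_s)\ge\tfrac12\min_{x\in X}\log\det A_s(x)>-\infty\qquad(s\in\R).
\end{equation}

\subsection{Continuity of the rotation number}

The continuity of $\rho$ is proved separately in~\cite{BCDFK}. We did not use it,
and it follows from the formula.

\begin{corollary}
Under Assumptions \ref{inv}--\ref{fin}, the function $\rho$ is continuous.
\end{corollary}

\begin{proof}
A jump of $\rho$ at $t$ would make the integral in~\eqref{thouless} equal to
$-\infty$, contradicting~\eqref{finite L}.
\end{proof}

\subsection{The role of the leading coefficient}

\begin{corollary}\label{sharp}
Under Assumptions \ref{inv} and \ref{wind}, the following are equivalent:
\begin{enumerate}
\item $L_1(B)>-\infty$;
\item $d\rho(\R)=1$ and $\int_\R\log(1+s^2)\,d\rho(s)<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{main} shows that (1) implies (2). Conversely, Steps 1 and 2 did not
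use Assumption~\ref{fin}, and $L(i)\ge L(0)>-\infty$ by~\eqref{lower}
and~\eqref{finite L}. So~\eqref{infinity} holds, and under (2) its right-hand side
has a finite limit as $y\uparrow\infty$. By~\eqref{limits} that limit is $L_1(B)$.
\end{proof}

\begin{example}
Let $A=I$ and let $B$ be the rotation by $\pi/2$. Then $A_s$ is $\sqrt{1+s^2}$
times the rotation by $\arctan s$, so $d\rho(s)=ds/(\pi(1+s^2))$. The two
Lyapunov exponents of $B$ are both $0$, and $d\rho$ is supported on the whole
line. This family is therefore outside the scope of~\cite[Theorem 1.1]{BCDFK},
but Theorem~\ref{main} applies. For $\Imp t\ge0$, both sides
of~\eqref{thouless} equal $\log\abs{t+i}$.
\end{example}

\end{document}
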